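# The CP-Rank of Completely Positive Matrices with Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cp-rank of a completely positive matrix of order $n$ whose graph is planar. For triangle-free graphs, outerplanar graphs and wheels, the largest cp-rank is known to be governed by the largest triangle-free subgraph. If the same held for planar graphs, the cp-rank would be at most $2n-4$. We show that this fails for every $n\ge 11$, and we determine the true maximum to within one: for $n\ge7$ it is $\lfloor(9n-23)/4\rfloor$ or $\lfloor(9n-19)/4\rfloor$. The lower bound is attained by explicit integer matrices. The upper bound comes from charging the terms of a factorization to the faces of a triangulation.

## I. Introduction

A matrix is completely positive if it is a sum of terms $bb'$ with entrywise nonnegative vectors $b$. The least number of terms is its cp-rank [1]. Each vector $b$ is supported on a clique of the graph of the matrix, so it is natural to ask how far the graph limits the cp-rank.

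In [2], Drew, Johnson and Loewy answered this for triangle-free graphs, where the cp-rank is essentially the number of edges. They conjectured that, in each order $n\ge4$, no matrix does worse than the worst triangle-free one. Bomze, Schachinger and Ullrich disproved the conjecture for $n\ge7$ [3], [4], using copositive matrices with finitely many zeros. The recent preprint [5] pursues that method further. These works concern the maximum over all graphs, whose growth is quadratic in $n$.

In [6], Shaked-Monderer studied the question one graph at a time. The largest cp-rank $\mathrm{cpr}(G)$ of a matrix with graph $G$ is at least the maximum number $\mathrm{tf}(G)$ of edges in a triangle-free subgraph, and she asked when equality holds. She proved equality for wheels and for connected outerplanar graphs with $\mathrm{tf}(G)\ge n$. Both classes are planar. To our knowledge, the question has remained open for planar graphs in general. Equality there would give the bound $2n-4$, whereas counting dimensions gives only $4n-6$.

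In this paper we settle the planar case in the negative, and we find the correct bound up to an additive error of one. The maximum cp-rank grows like $9n/4$, and the excess over $2n$ is caused by separating triangles. We do not decide which of the two consecutive integers in the abstract is the exact maximum.

Section II states the problem and the known facts that we use. Section III gives the main result and the steps leading to it. Section IV relates these steps to earlier methods, Section V gives examples, and Section VI concludes. The remaining proofs are in the appendices.

*Notation.* A prime denotes transposition, and $\langle M,A\rangle=\mathrm{tr}(MA)$. The support of $b$ is $\mathrm{supp}(b)$. We write $e_v$ for a unit vector and $\mathbf 1_S$ for the indicator vector of $S$. Vectors and matrices indexed by a subset of the vertices are padded with zeros. A *term* is a matrix $bb'$ with $b\ge0$, and $\mathrm{cpr}(A)$ is the cp-rank of $A$.

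## II. Problem Formulation

The graph of a symmetric matrix $A$ joins distinct indices $u,v$ when $A_{uv}\neq0$. For a graph $G$, let $\mathcal{CP}(G)$ be the closed convex cone of completely positive matrices whose graph is a subgraph of $G$. We seek

$$
\rho(n):=\max\{\mathrm{cpr}(A): A\in\mathcal{CP}(G),\ G\text{ planar on }n\text{ vertices}\}.
$$

We use two published results.

- **(F1)** A positive semidefinite, entrywise nonnegative matrix of order $m\le4$ is completely positive, and its cp-rank is at most $m$ [7], [1].
- **(F2)** If the graph of a completely positive matrix is connected and triangle-free, with $\nu$ vertices and $\mu$ edges, then its cp-rank is at most $\max\{\nu,\mu\}$ [2], [1].

Every planar graph on at least three vertices is a spanning subgraph of a plane triangulation. A triangulation on $p$ vertices has $2p-4$ faces, which we identify with their vertex sets. A triangle that is not a face is *separating*.

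A *piece* is a triangulation on at least four vertices with no separating triangle. In a piece other than $K_4$, every clique lies in a face. The only pieces on at most six vertices are $K_4$ and the octahedron.

An *apex* over a triangle $T$ is a vertex whose neighbors are exactly the three vertices of $T$.

## III. Main Result

**Theorem 1.** *For every $n\ge7$,*

$$
\left\lfloor\frac{9n-23}{4}\right\rfloor\le\rho(n)\le\left\lfloor\frac{9n-19}{4}\right\rfloor .
$$

We first outline the argument. A piece can force one term for each of its faces, and a separating triangle can force one more. This gives the lower bound. For the upper bound, we remove the pieces one at a time. Removing $k$ vertices costs at most $2k+1$ terms, and we arrange that the extra term is paid only when $k\ge4$.

### A. Planar Matrices of Large CP-Rank

For $m\ge7$, let $D_m$ consist of a cycle $v_1\ldots v_{m-3}$ and three further vertices:

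- $s$, joined to the whole cycle;
- $x$, joined to $v_1,v_2,v_3$;
- $y$, joined to $x$ and to $v_3,v_4,\ldots,v_{m-3},v_1$.

This graph is a piece. Its vertices $v_1$ and $v_3$ are nonadjacent and have degree five.

Given $n\ge7$, put $j=\lfloor(n-3)/4\rfloor$ and $m=n-4(j-1)$. Start from $D_m$. Then, $j-1$ times, insert a copy of $D_7$ into a face by identifying that face with a face of the copy. Call the resulting triangulation $G_n$, and let

$$
A_n:=\sum_{T}\mathbf 1_T\mathbf 1_T',
$$

where $T$ runs over all triangles of $G_n$, including the separating ones.

**Proposition 1.** *The matrix $A_n$ has graph $G_n$, and $\mathrm{cpr}(A_n)=2n-5+j=\lfloor(9n-23)/4\rfloor$.*

*Proof.* See Appendix A. □

A triangle-free planar graph has at most $2n-4$ edges, so we obtain the following.

**Corollary 1.** *For every $n\ge11$, the planar graph $G_n$ satisfies*

$$
\mathrm{cpr}(G_n)\ge \mathrm{tf}(G_n)+\lfloor(n-7)/4\rfloor>\mathrm{tf}(G_n).
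$$

### B. Available Vectors

A nonzero vector $b\ge0$ is *available* in a completely positive matrix $A$ if $A-\epsilon bb'$ is completely positive for some $\epsilon>0$. An inclusion-minimal support of an available vector is a *minimal support*. We use the following observations throughout.

- Every vector in a factorization of $A$ is available, and every available vector is supported on a clique.
- If $b_1,\ldots,b_k$ are available, then $A-\epsilon\sum_i b_ib_i'$ is completely positive for small $\epsilon>0$, by convexity.
- If $A=A_1+A_2$ with both summands completely positive, then every vector available in $A_1$ is available in $A$. Thus subtracting terms can only shrink the set of available vectors.
- For a triangle $T$, compactness gives an $X\in\mathcal{CP}(T)$ of maximum trace such that $A-X$ is completely positive. No vector supported in $T$ is available in $A-X$. We call the passage from $A$ to $A-X$ *clearing* $T$.

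An apex $d$ is *blocked* in $A$ if each of the three edges at $d$ is the support of an available vector.

**Proposition 2.** *Let $G$ be planar and $A\in\mathcal{CP}(G)$.*

1. *If $b$ and $e_v$ are available, then $b-b_ve_v$ is available or zero.*
2. *Each minimal support $S$ carries an available vector $z_S$, unique up to scaling. Every available $b$ is a nonnegative combination of the $z_S$ with $S\subseteq\mathrm{supp}(b)$.*
3. *If the distinct edges $\{d,a\}$ and $\{d,b\}$ are minimal supports, then no minimal support contains $\{a,b\}$.*
4. *If an apex $d$ is not blocked, then $A=A_1+A_2$ with $A_1\in\mathcal{CP}(G-d)$ and $\mathrm{cpr}(A_2)\le2$.*
5. *Let $d$ be a blocked apex over $T$. Then the unit vectors of the four vertices in $T\cup\{d\}$ are either all available or all unavailable. In the latter case, the three edges at $d$ are the only minimal supports within $T\cup\{d\}$, and no minimal support contains two vertices of $T$.*

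*Proof.* See Appendix B. □

Part 2 will be used in the following form. Let $B$ be the sum of some terms in a factorization of $A$. Suppose their vectors are supported in a set $W$ that contains exactly $m$ minimal supports. Then

$$
B=ZYZ',\qquad \mathrm{cpr}(B)\le\mathrm{cpr}(Y), \tag{1}
$$

where $Z\ge0$ has the $m$ columns $z_S$, and $Y$ is completely positive of order $m$. In particular, $\mathrm{cpr}(B)\le m$ when $m\le4$, by (F1).

### C. One Term for Each Face

**Proposition 3.** *Let $P$ be a piece with $F$ faces. Let $P^+$ be obtained by inserting one apex into each of $u\ge0$ distinct faces, and let $A\in\mathcal{CP}(P^+)$.*

1. *We have $\mathrm{cpr}(A)\le F+2u+1$.*
2. *Suppose that $P\ne K_4$, and that some face $T$ has no apex and supports no available vector. Then $\mathrm{cpr}(A)\le F+2u-1$.*

*Proof.* See Appendix C. □

Part 2 removes the three vertices of an octahedron outside $T$ at the cost of seven terms. This is more than $9/4$ per vertex, but one term can be saved.

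**Proposition 4.** *Let $T$ be a face of the octahedron $O$. Every $A\in\mathcal{CP}(O)$ is the sum of a matrix in $\mathcal{CP}(T)$ and at most six terms.*

*Proof.* See Appendix D. □

### D. Separating Triangles

Let $T$ be a triangle of a plane triangulation $G$, and let $G_T$ be the triangulation formed by $T$ and everything inside it.

Suppose $T$ has a vertex inside. Delete from $G_T$ all vertices that lie inside a separating triangle of $G_T$. What remains is a piece with outer face $T$, which we denote by $P(T)$.

**Proposition 5.** *Every $A\in\mathcal{CP}(G_T)$ can be written as $A_1+A_2$ with*

$$
A_1\in\mathcal{CP}(G_T-R),\qquad \mathrm{cpr}(A_2)\le \tfrac94|R|.
$$

*Here $R$ consists either of all vertices inside $T$, or of all but one, in which case the remaining vertex is an apex over $T$ in $G_T-R$.*

*Proof.* See Appendix E. □

*Proof of Theorem 1.* The lower bound is Proposition 1. For the upper bound, let $A\in\mathcal{CP}(G)$, where $G$ is a plane triangulation on $n\ge7$ vertices.

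Among the triangles with at least four vertices inside, choose $T$ with the fewest. The outer face is a candidate, so $T$ exists. Each inner face of $P=P(T)$ then encloses at most three vertices of $G$, and at most $n-7$ vertices lie outside $T$.

Fix a factorization of $A$. For each inner face of $P$, apply Proposition 5 to the sum of the terms that involve a vertex inside that face. Do the same for the exterior of $T$, viewing $G$ on the sphere.

Removing a set $R$ costs at most $2|R|+\lfloor |R|/4\rfloor$ terms. Hence, if $r$ vertices are removed in all, the total cost is at most $2r+\lfloor(n-7)/4\rfloor$.

What remains lies in $\mathcal{CP}(P^+)$, where $P^+$ has $n-r$ vertices. By Proposition 3(1), its cp-rank is at most $2(n-r)-3$. Therefore

$$
\mathrm{cpr}(A)\le 2n-3+\left\lfloor\frac{n-7}{4}\right\rfloor=\left\lfloor\frac{9n-19}{4}\right\rfloor. \qquad\square
$$

## IV. Relation to Other Approaches

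### A. Copositive Certificates

Proposition 1 uses the method of [3], [4]. One exhibits a quadratic form that is nonnegative on all admissible vectors and has finitely many zero rays, and checks that the corresponding terms are linearly independent. Here the form needs to be nonnegative only on cliques, so a very simple one suffices. The new ingredient is the choice of graphs.

### B. Minimal Zeros

Parts 1 and 2 of Proposition 2 are counterparts of Hildebrand's results on minimal zeros of a copositive matrix [8]. Part 3 corresponds to a familiar constraint between two zeros of support size two [9]. We state these properties for available vectors because they then remain valid after each subtraction. The description of a singular $3\times3$ block by angles in Appendix D follows [10].

## V. Illustrative Examples

*Example (order 11).* The triangles of $D_7$ can be labeled

$$
125,\ 235,\ 345,\ 145,\ 126,\ 236,\ 167,\ 367,\ 347,\ 147 .
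$$

Glue two copies along $125$. The result has $11$ vertices, $18$ faces and one separating triangle. Let $A_{uv}$ be the number of triangles containing both $u$ and $v$. Then $A$ has cp-rank $19$, although every triangle-free subgraph has at most $18$ edges.

The table compares the bounds for several orders.

| $n$ | 7 | 11 | 15 | 19 | 103 |
|---|---|---|---|---|---|
| Triangle-free value $2n-4$ | 10 | 18 | 26 | 34 | 202 |
| Lower bound in Theorem 1 | 10 | 19 | 28 | 37 | 226 |
| Upper bound in Theorem 1 | 11 | 20 | 29 | 38 | 227 |
| Dimension bound $4n-6$ | 22 | 38 | 54 | 70 | 406 |

*Example (signaling).* Sayin and Başar [11, Proposition 1] identify the second-moment matrices of posterior beliefs on $n$ states with the completely positive matrices whose row sums equal the prior. Under this identification, terms correspond to signals.

Suppose that the pairs of states that can produce a common signal form a planar graph, and that $n\ge7$. By Theorem 1, the second moments can be reproduced with at most $(9n-19)/4$ signals. After normalization, $A_n$ requires $\lfloor(9n-23)/4\rfloor$ signals.

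## VI. Concluding Remarks

The cp-rank of a planar graph need not equal the size of its largest triangle-free subgraph. In order $n$, its maximum is $9n/4$ up to a bounded error, and we have located that maximum within two consecutive integers.

The remaining gap comes from a single diagonal term subtracted at the start of Appendix C. If the bound in Proposition 3(1) can be lowered to $F+2u$, then the lower bound in Theorem 1 is exact. We have not proved this.

## Appendix A: Proof of Proposition 1

Each insertion adds four vertices and nine triangles. So $G_n$ has $(2m-4)+9(j-1)=2n-5+j$ triangles. It contains no $K_4$, and each of its edges lies in a triangle. In particular, $A_n$ has graph $G_n$.

**Claim 1.** *Every nonzero vector in a factorization of $A_n$ is a multiple of $\mathbf 1_T$ for some triangle $T$.*

*Proof.* Let $M$ have diagonal entries $2$, entries $-1$ on the edges of $G_n$, and zeros elsewhere. If $b$ is supported in a triangle $T=\{u,v,w\}$, then

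$$
b'Mb=(b_u-b_v)^2+(b_v-b_w)^2+(b_w-b_u)^2 .
$$

Hence $\langle M,A_n\rangle=0$. Every vector $b$ in a factorization is supported in a triangle, so $b'Mb\ge0$. These values sum to zero, so each of them vanishes. □

**Claim 2.** *The matrices $\mathbf 1_T\mathbf 1_T'$ are linearly independent.*

*Proof.* Suppose $\sum_T c_T\mathbf 1_T\mathbf 1_T'=0$. Consider the last inserted copy of $D_7$, attached along a triangle $T_0$. An edge of this copy that is not on $T_0$ lies in exactly two triangles of $G_n$. Both are faces of the copy, and their coefficients sum to zero.

At least one of $v_1,v_3$ is not on $T_0$. The coefficients alternate in sign around its five faces, so they vanish. The faces of the copy other than $T_0$ are connected through edges not on $T_0$, so all their coefficients vanish.

Delete the copy and repeat. The same argument finally applies to $D_m$, with any face as $T_0$. This leaves a single triangle, whose coefficient must then be zero. □

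By the two claims, every factorization of $A_n$ uses every triangle. The defining sum uses each triangle once. ■

## Appendix B: Proof of Proposition 2

Since $G$ is planar, available vectors have supports of size at most four.

**Claim 3.** *Let $X$ be positive semidefinite, with positive entries on $K\times K$ and zeros elsewhere, where $|K|\le4$. If $A-X$ is completely positive, then every nonzero $c\ge0$ in the range of $X$ is available in $A$.*

*Proof.* For small $\epsilon>0$, the matrix $X-\epsilon cc'$ is positive semidefinite and nonnegative. By (F1) it is completely positive, and therefore so is $A-\epsilon cc'$. □

**Parts 1 and 2.** Let $b,c$ be available with $\mathrm{supp}(c)\subseteq\mathrm{supp}(b)$. Apply Claim 3 to $X=\epsilon(bb'+cc')$. With $\mu=\min_{i\in\mathrm{supp}(c)}b_i/c_i$, the vector $b-\mu c$ is either zero, or available with strictly smaller support than $b$.

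Taking $c=e_v$ gives Part 1. Taking $b$ of minimal support gives the uniqueness in Part 2. Taking $c=z_S$ and using induction on the size of the support gives the decomposition.

**Part 3.** Let $z_1,z_2$ be the available vectors on $\{d,a\}$ and $\{d,b\}$, scaled so that their $d$-entries equal $1$. Then $w=z_1-z_2$ is supported on $\{a,b\}$, with $w_a>0>w_b$. For $0<\delta\le1/2$, the matrix

$$
z_1z_1'+z_2z_2'-\delta ww'=
\begin{bmatrix}z_1&z_2\end{bmatrix}
\begin{bmatrix}1-\delta&\delta\\ \delta&1-\delta\end{bmatrix}
\begin{bmatrix}z_1&z_2\end{bmatrix}'
$$

is completely positive.

Suppose that a minimal support $S$ contains $\{a,b\}$, and put $t=z_S$. For small $\epsilon$, the matrix $A-\epsilon(z_1z_1'+z_2z_2'+tt')$ is completely positive. Adding $\epsilon$ times the displayed matrix shows that $A-X$ is completely positive, where $X=\epsilon(tt'+\delta ww')$.

For small $\delta$, the matrix $X$ is positive on $S\times S$. By Claim 3, the vector $t-(t_a/w_a)w$ is available. Its support is $S\setminus\{a\}$, a contradiction.

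**Claim 4.** *The sets $\{d,a,b\}$, $\{d,b,c\}$ and $\{d,c,a\}$ cannot all be minimal supports.*

*Proof.* Suppose they are, with vectors $t_1,t_2,t_3$. These vectors are linearly independent, since the entries $a,b,c$ would force the three coefficients of a dependence to have pairwise opposite signs.

The matrix $X=\epsilon\sum_it_it_i'$ has rank three and is positive on $\{a,b,c,d\}$. The nonnegative vectors in its range form a pointed three-dimensional polyhedral cone. An extreme ray of this cone has at least two zeros among these four entries, and it is available by Claim 3. Its support is a proper subset of one of the three sets, a contradiction. □

**Part 4.** Let $d$ be an apex over $T$. In a factorization of $A$, sum the terms that involve $d$. Clear $T$ in this sum, and call the result $A_2$. Then $A_1=A-A_2\in\mathcal{CP}(G-d)$.

Every minimal support of $A_2$ contains $d$. Deleting $d$ from these supports gives an antichain of subsets of $T$. Such an antichain has at most two members, unless it consists of the three singletons or the three pairs. The first alternative would make $d$ blocked in $A$, and the second contradicts Claim 4 for $A_2$. So $\mathrm{cpr}(A_2)\le2$ by (1).

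**Part 5.** Apply Part 1 to the vectors on the three edges at $d$. For each $a\in T$, it shows that $e_a$ is available if and only if $e_d$ is.

If these unit vectors are unavailable, the three edges are minimal supports. By Part 3, no minimal support contains two vertices of $T$. This excludes every other subset of $T\cup\{d\}$. ■

## Appendix C: Proof of Proposition 3

We subtract terms from $A$ in stages. At each stage, let $V_0$ be the set of vertices $v$ of $P$ for which $e_v$ is available in the current matrix.

In Part 2, the set $V_0$ avoids $T$. In Part 1, first choose a vertex $v$ of $P$ and subtract the largest multiple of $e_ve_v'$ that preserves complete positivity. This costs at most one term.

We may therefore assume that $V_0\ne V(P)$. It remains to prove the bound $F+2u$ in general, and $F+2u-1$ under the hypothesis of Part 2.

**Step 1: Unit vectors.** Suppose that $V_0$ contains two adjacent vertices. Since $P$ is connected, some $v\in V_0$ has both a neighbor in $V_0$ and a neighbor in $V(P)\setminus V_0$. Its neighbors in $P$ form a cycle. Hence there are at least two faces $\{v,x,y\}$ with $x\in V_0$ and $y\notin V_0$.

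*Mark* two such faces, and subtract the largest possible multiple of $e_ve_v'$. This removes $v$ from $V_0$. Repeat until $V_0$ is an independent set, and let $\tau$ be the number of terms subtracted in this step.

**Step 2: Apices.** As long as some apex is not blocked, remove it at the cost of at most two terms, by Proposition 2(4). Let $A^*$ be the final matrix, and let $s$ be the number of remaining apices.

These apices are blocked. Since $V_0$ is independent, the second alternative of Proposition 2(5) applies to each of them. In a factorization of $A^*$, the terms involving any one apex can therefore be replaced by at most three terms, by (1).

Let $B\in\mathcal{CP}(P)$ be the sum of the other terms. Then

$$
\mathrm{cpr}(A)\le 2u+\tau+s+\mathrm{cpr}(B). \tag{2}
$$

Let $\mathcal M$ be the family of minimal supports of $A^*$ contained in $V(P)$.

**Claim 5.** *The faces of $P$ have the following properties.*

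- *(a) A face contains at most two members of $\mathcal M$. If it contains two, their union is the face.*
- *(b) A face with a remaining apex contains no member of $\mathcal M$.*
- *(c) A face is marked at most once. A marked face has no remaining apex and contains at most one member of $\mathcal M$, which is a vertex or an edge.*

*Proof.* A face cannot contain two singleton members, since $V_0$ is independent. It cannot contain three edge members, by Proposition 2(3). The only remaining antichains with more than one member are two edges, or a vertex and the opposite edge. This proves (a). Property (b) follows from Proposition 2(5).

For (c), consider the moment at which $\{v,x,y\}$ is marked. The vectors $e_v$ and $e_x$ are available, and $e_y$ is not. By Proposition 2(5), an apex in this face is not blocked then, so it is not blocked later.

By Proposition 2(1), no available vector supported in the face involves $y$. After the subtraction, $e_v$ is unavailable too. So the face is never marked again, and the only possible members in it are $\{x\}$ and $\{v,x\}$, which exclude each other. □

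**Step 3: Loading the faces.** Put load $1/2$ on each marked face and load $1$ on each face with a remaining apex. These loads sum to $\tau+s$. We now add loads that sum to at least $\mathrm{cpr}(B)$, keeping the load of each face at most $1$.

*Case $P\neq K_4$.* Each vector in the chosen factorization of $B$ is supported in a face. So in the representation $B=ZYZ'$ of (1), two members of $\mathcal M$ are adjacent in the graph of $Y$ only if they lie in a common face.

This graph is triangle-free. Indeed, the union of three pairwise adjacent members would be a clique of $P$. It would then lie in a face, contrary to (a).

Apply (F2) to each component of the graph of $Y$.

- If the component has at least as many edges as vertices, then for each of its edges $SS'$ put load $1$ on the face $S\cup S'$.
- Otherwise, each member $S$ of the component divides a load of $1$ equally among the faces containing $S$. Each share is at most $1/2$, unless $S$ is itself a face.

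A face loaded by the first rule contains exactly two members, both in that component. By Claim 5 it receives no other load.

Among the other faces, one with a remaining apex has load $1$, as does one that is itself a member. A marked face receives at most one share of size at most $1/2$ in addition to its mark. Any other face receives at most two such shares.

Hence $\tau+s+\mathrm{cpr}(B)\le F$. In Part 2, the face $T$ receives no load, so the bound is $F-1$.

*Case $P=K_4$.* Apply the second rule to every member of $\mathcal M$. The only new possibility is that $V(P)$ is a member. It is then the only member, and no apex remains, by Proposition 2(5). We let it put load $1/4$ on each face.

Again every load is at most $1$, so $\tau+s+|\mathcal M|\le4=F$. In particular $|\mathcal M|\le4$, and (1) gives $\mathrm{cpr}(B)\le|\mathcal M|$.

Together with (2), this proves both parts. ■

## Appendix D: Proof of Proposition 4

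The matrices of the required form make up a closed set, because bounded traces bound all the summands. We may therefore assume that $A$ is in the relative interior of $\mathcal{CP}(O)$. The function

$$
g(C)=\max\{\mathrm{tr}\,X: X\in\mathcal{CP}(T),\ C-X\in\mathcal{CP}(O)\}
$$

is finite, concave and positively homogeneous on $\mathcal{CP}(O)$. It has a supergradient $M$ at $A$. By homogeneity, $g(C)\le\langle M,C\rangle$ throughout the cone, with equality at $A$. Consequently,

$$
b'Mb\ge0\ \text{ for } b\ge0\text{ supported in a face},\qquad
b'Mb\ge b'b\ \text{ for } b\ge 0\text{ supported in }T. \tag{3}
$$

Let $X$ attain $g(A)$, and put $A^0=A-X$. Then

$$
0\le\langle M,A^0\rangle\le g(A)-\mathrm{tr}\,X=0 .
$$

Hence $b'Mb=0$ for every $b$ available in $A^0$.

By Proposition 3(2), $\mathrm{cpr}(A^0)\le7$. Suppose that equality holds. Then, in Appendix C, each of the seven faces other than $T$ has load exactly $1$.

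The faces of $O$ split into two classes of four, and each class covers every edge exactly once.

**Claim 6.** *Each of the seven faces is a minimal support of $A^0$.*

*Proof.* Every vertex $z\notin T$ forms a face $\{a,b,z\}$ with two vertices of $T$. This face is never marked. If $e_z$ were available, Proposition 2(1) would show that the face contains no member of $\mathcal M$ except possibly $\{z\}$. Its load would then be less than $1$.

Thus $V_0=\varnothing$, and nothing is subtracted in Step 1. Each of the seven faces either is a minimal support or contains exactly two edges that are minimal supports.

Suppose that one face is of the second kind. A neighboring face shares with it either one of these two edges, or the third edge. By Proposition 2(3), the third edge lies in no minimal support. In both cases, the neighbor is not a minimal support.

By connectivity, all seven faces are then of the second kind. No edge of $T$ is a minimal support. Counting the edges that are minimal supports in the two classes gives $8=6$, a contradiction. □

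On each of the seven faces, $M$ is thus copositive and has a zero with positive entries. That zero is an interior minimizer, so the $3\times3$ block is positive semidefinite and has a positive null vector.

All diagonal entries of $M$ are positive. On $T$ this follows from (3). If $M_{zz}=0$ for some $z\notin T$, then row $z$ of the block on $\{a,b,z\}$ vanishes. The null vector of that block then restricts to a zero on $\{a,b\}$, contrary to (3).

For each edge, write $M_{uv}=\sqrt{M_{uu}M_{vv}}\cos\varphi_{uv}$ with $\varphi_{uv}\in[0,\pi]$. After diagonal scaling, each of the seven blocks is the Gram matrix of three unit vectors with a positive linear dependence. Its three angles therefore sum to $2\pi$.

Summing over the two classes of faces shows that the angles on $T$ sum to $4\cdot2\pi-3\cdot2\pi=2\pi$. So the scaled block on $T$ is the Gram matrix of three planar unit vectors whose convex hull contains the origin. This gives a nonzero $b\ge0$ supported in $T$ with $b'Mb=0$, contrary to (3). Hence $\mathrm{cpr}(A^0)\le6$. ■

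## Appendix E: Proof of Proposition 5

We use induction on the number of vertices inside $T$. If there are none, take $R=\varnothing$.

Otherwise, let $P=P(T)$ have $p$ vertices, and fix a factorization of $A$. For each inner face $T_i$ of $P$, the terms that involve a vertex inside $T_i$ sum to a matrix in $\mathcal{CP}(G_{T_i})$. Apply the induction hypothesis to each of these sums.

At a cost of at most $9/4$ terms per removed vertex, we are left with a matrix in $\mathcal{CP}(P^+)$. Here $P^+$ has $u$ apices, in distinct inner faces of $P$. Put $k=p-3+u$.

**Case 1: $P\ne K_4$ and $k\ge4$.** Clear $T$. By Proposition 3(2), the remainder has cp-rank at most

$$
(2p-4)+2u-1=2k+1\le\tfrac94k .
$$

This removes all $k$ remaining inner vertices.

**Case 2: $P\ne K_4$ and $k\le3$.** Then $P$ is the octahedron and $u=0$. Proposition 4 removes its three inner vertices with at most six terms.

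**Case 3: $P=K_4$.** Write $T=\{a,b,c\}$, and let $d$ be the inner vertex of $P$. Clear $T$, and then remove unblocked apices one at a time, each at the cost of at most two terms. Let $s$ apices remain.

If $s=0$, we stop. The remaining matrix, together with the part subtracted in clearing $T$, lies in $\mathcal{CP}(P)$. The vertex $d$ is the apex that the statement allows us to keep.

Suppose $s\ge1$, with a blocked apex in the face $\{d,a,b\}$, say. The unit vectors on $T$ are unavailable, so the second alternative of Proposition 2(5) applies to every remaining apex. By (1), each of them costs at most three terms.

A minimal support within $V(P)$ must contain $d$, since $T$ has been cleared. By Proposition 2(5), it is not $\{d\}$, and it contains neither $a$ nor $b$. So it can only be $\{d,c\}$. If $s\ge2$, this is excluded as well, because a second face with a blocked apex contains $\{d,c\}$.

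By (1), the terms supported in $V(P)$ can therefore be replaced by at most one term if $s=1$, and they vanish if $s\ge2$. The total cost of removing the $k=u+1$ vertices is at most

$$
\begin{cases}
2(u-1)+3+1=2k, & s=1,\\
2(u-2)+6=2k, & s=2,\\
9=\tfrac94k, & s=u=3.
\end{cases}
$$

In every case we have spent at most $9/4$ terms per removed vertex. ■
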